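\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Milnor, Tjurina and Yau numbers]{The Quotients of Milnor and Tjurina Numbers by the Yau Number in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$, $\tau\ge2$ and $\lambda$ be the Milnor, Tjurina and Yau numbers of an isolated hypersurface singularity in $n$ variables over any field. We prove that $\tau<7\lambda$. Thus Christophersen's inequality, which is false for general local algebras, holds up to an absolute constant for all Tjurina algebras. We also prove that $\mu^3\le Cn\tau^2\lambda$ with an absolute constant $C$. Both inequalities are sharp apart from their constants. They give $\mu/\lambda=O(n^{1/3})$, whereas the optimal bound for $\mu/\tau$, due to Ma and Zuo, has order $n^{1/2}$. The main tool is a variance inequality for a generic smoothing of the Milnor algebra, obtained from the Frobenius map and the nonpositive curvature of the space of norms. It also gives a bound for $\mu/\tau$ in which $n$ is replaced by the mean vanishing order of the Hessian.
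\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, let $\fm$ be the maximal ideal of $R=K[[x_1,\dots,x_n]]$, and let $f\in\fm^2$. Put $j(f)=(\partial_1f,\dots,\partial_nf)$, $tj(f)=(f)+j(f)$ and $T_f=R/tj(f)$. We assume that the singularity is isolated, that is, $\dim_KT_f<\infty$. Its \emph{Milnor number}, \emph{Tjurina number} and \emph{Yau number} are
\begin{equation}
\mu=e(tj(f)),\qquad \tau=\dim_KT_f,\qquad \lambda=\dim_K\Der_K(T_f).
\end{equation}
Here $e$ is the Hilbert--Samuel multiplicity. This definition of $\mu$ is due to Hefez, Rodrigues and Salom\~ao \cite{HRS}, and in characteristic zero it gives the usual number $\dim_KR/j(f)$. If $\tau=1$ then $\lambda=0$, so \emph{we assume throughout that $\tau\ge2$}.

Over $\mathbb C$, the number $\mu$ measures the topology of the singularity, $\tau$ counts its deformations, and $\lambda$ is the dimension of the automorphism group of $T_f$. It is a basic question how small the last two can be in comparison with the first. For $\tau$ the answer is known. Liu \cite{Liu} proved $\mu/\tau\le n$, and Almir\'on \cite{Alm} proved the bound $4/3$ for plane curves proposed by Dimca and Greuel \cite{DG}. Ma and Zuo \cite{MZ} then used the Frobenius map to find the supremum of $\mu/\tau$ for every $n$. It grows like $\sqrt{\pi n/6}$.

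Much less is known about $\lambda$. The Lie algebra $\Der(T_f)$ was introduced by Yau, who proved that it is solvable over $\mathbb C$ \cite{Yau}. Its dimension has been studied mostly for weighted homogeneous singularities; see \cite{EK,YZ}. In that case the multiples of the Euler derivation show that $\lambda\ge\tau-1=\mu-1$. Without a grading one meets the following problem.

\begin{problem}[Christophersen]\label{prob}
Does every finite-dimensional local $\mathbb C$-algebra $A$ satisfy $\dim\Der(A)\ge\dim A-1$?
\end{problem}

Perepechko \cite{Per} proved the lower bound $\dim(\fm_A/\fm_A^2)\cdot\dim\operatorname{Soc}A$. Stasenko \cite{Sta} studied the Gorenstein case, and D\'iaz and Liendo \cite{DL} gave a positive answer for monomial algebras. In general the answer is negative, even for Gorenstein algebras \cite{Jets}. Our first result shows that Tjurina algebras can fail by at most a constant factor, in any number of variables.

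\begin{theorem}\label{thmA}
Over any field, $\tau<7\lambda$.
\end{theorem}

We know of no earlier lower bound for $\lambda$ that is linear in $\tau$ with a constant independent of $n$. Our second result relates all three invariants.

\begin{theorem}\label{thmB}
Over any field,
\begin{equation}\label{cubic}
\mu^3\le 11000\,n\,\tau^2\lambda .
\end{equation}
Consequently $\mu/\lambda<82\,n^{1/3}$.
\end{theorem}

So a singularity with few deformations has a Tjurina algebra with many derivations. If $\mu/\tau$ is within a fixed factor of the Ma--Zuo bound, then $\mu/\lambda$ is bounded independently of $n$.

The proof passes through a number $h(f)$ with $0<h(f)\le n$. It is the mean vanishing order of the Jacobian determinant on a generic smoothing of the Milnor algebra (Definition \ref{def-h}), and that determinant deforms the Hessian of $f$. It is defined when $f$ is integral over $j(f)$, which is automatic in characteristic zero and can always be arranged.

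\begin{theorem}\label{thmC}
If $f$ is integral over $j(f)$, then
\begin{equation}\label{eqC}
\frac\mu\tau\le3\sqrt{h(f)}+\frac32 .
\end{equation}
If moreover $h(f)\ge1$, then
\begin{equation}\label{eqD}
\frac\mu\lambda\le\frac{540\,n}{h(f)} .
\end{equation}
\end{theorem}

Inequality \eqref{eqC} recovers the order $\sqrt n$ of \cite{MZ}, though not the optimal constant. Theorem \ref{thmA} and \eqref{cubic} are optimal up to their constants (Section \ref{sec-ex}). We do not obtain the best constants. In particular, Problem \ref{prob} itself remains open for Tjurina algebras. We also do not know whether $\mu/\lambda$ is bounded independently of $n$.

Here is the method. The Yau number is the corank of the Hessian matrix on $T_f$. We deform the Milnor algebra to $\mu$ distinct points over a discrete valuation ring. The Smith normal forms of the Hessian at different points need not have compatible bases. A high tensor power of the Hessian, however, has nearly equal elementary divisors at each point, and this gives Theorem \ref{thmA} in Section \ref{sec-A}. In Section \ref{sec-p} we prove a variance inequality for the position of the deformed algebra inside its normalization, and deduce Theorems \ref{thmB} and \ref{thmC} in positive characteristic. Section \ref{sec-0} treats characteristic zero.

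The use of Frobenius and of reduction modulo $p$ for such questions comes from \cite{MZ}, and the filtration by powers of $f$ from \cite{Liu}. The variance inequality resembles the one proposed by Hertling for the spectrum (see \cite{BKL} for its history and for counterexamples), but it concerns different numbers.

\section{Smoothings, elementary divisors, and norms}

\subsection{The three invariants}
The numbers $\mu,\tau,\lambda$ do not change when $K$ is extended or $f$ is multiplied by a unit. Call $f$ \emph{normalized} if it lies in the integral closure of $j(f)$. In that case $j(f)$ is a parameter ideal and $\mu=\dim_KR/j(f)$. In characteristic zero every $f$ is normalized \cite[\S7.1]{HS}. Over an algebraically closed field, $uf$ is normalized for some unit $u$; see \cite[Corollary 4.6]{HRS} and \cite[Proposition 3.2]{MZ}. From now on we assume that $f$ is normalized.

Put $g_i=\partial_if$ and $H=(\partial_jg_i)$. A derivation of $T_f$ is given by its values $\xi\in T_f^n$ on the variables. It kills $f$ automatically, and it kills the $g_i$ exactly when $H\xi=0$. Hence
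\begin{equation}\label{lambda}
\lambda=\dim_K\ker(H:T_f^n\to T_f^n)=\dim_K\coker(H:T_f^n\to T_f^n).
\end{equation}

Let $c=(c_i)$ and $a=(a_{ij})$, $1\le i,j\le n$, be indeterminates, and let $k$ be an algebraic closure of $K(c,a)$. Set
\[
A=k[[x]]/(g_1,\dots,g_n),\qquad T=A/fA .
\]
For a matrix $\Psi$ over $A$ and a quotient $Q$ of $A$, we write $\Psi_Q$ for the induced map of free $Q$-modules. Its rank is always its rank as a $k$-linear map. We write $H^{\otimes s}$ for the Kronecker power, a square matrix of size $n^s$.

\begin{lemma}\label{subadd}
For all integers $m,s\ge1$,
\[
\dim_kA/f^mA\le m\tau,\qquad \dim_k\coker (H^{\otimes s})_{A/f^mA}\le m\,s\,n^{s-1}\lambda .
\]
\end{lemma}

\begin{proof}
The powers of $f$ filter $A/f^mA$ by $m$ quotients of $T$. This gives the first inequality. By right exactness of the tensor product, it also reduces the second to the case $m=1$. Now $(H^{\otimes s})_T$ is a composition of $s$ maps $1\otimes\dots\otimes H\otimes\dots\otimes1$. By \eqref{lambda}, each has a cokernel of dimension $n^{s-1}\lambda$.
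\end{proof}

\subsection{A generic smoothing}
Put
\[
G_i=g_i-t\Big(c_i+\sum_ja_{ij}x_j\Big)\in k[[t,x]],\qquad \Phi=(\partial_jG_i)=H-ta .
\]
Since $t,G_1,\dots,G_n$ is a regular sequence, $B_0=k[[t,x]]/(G)$ is a free $k[[t]]$-module of rank $\mu$. Choose a finite extension $E$ of $k((t))$ over which all geometric points of the generic fibre of $B_0$ are defined, and let $Z$ be the set of these points. Let $\cO=k[[\pi]]$ be the valuation ring of $E$, with valuation $v$ normalized by $v(t)=1$. The coordinates of every $P\in Z$ lie in $\pi\cO$.

The \emph{exponents} of a matrix over $\cO$ are the valuations, in $[0,\infty]$, of the diagonal entries of its Smith normal form. Let $\delta_1(P),\dots,\delta_n(P)$ be the exponents of $\Phi(P)$, and put
\[
h_P=\sum_j\delta_j(P)=v(\det\Phi(P)).
\]

\begin{lemma}\label{smoothing}
The set $Z$ has $\mu$ elements. For every $P\in Z$,
\[
v(f(P))\ge1\qquad\text{and}\qquad 0<\max_j\delta_j(P)\le1 .
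\]
\end{lemma}

\begin{proof}
We have $g_i(P)/t\equiv c_i \pmod\pi$. As $f$ is integral over $(g)$, this gives $v(f(P))\ge1$. Since $\mu\ge\tau\ge2$, the matrix $H(0)$ is singular, so some $\delta_j(P)$ is positive.

The ring $R$ is finite over its subring $S=K[[g_1,\dots,g_n]]$. If $\varphi\in S$ is nonzero, with initial form $\varphi_d$ of degree $d$ in the $g_i$, then $\varphi(P)/t^d\equiv\varphi_d(c)\ne0\pmod\pi$. So evaluation at $P$ is injective on $S$, and hence on the domain $R$. The residue field of $v$ on $\Frac S$ lies in $K(c)$. Therefore the residue field of $v$ on $\Frac R$ lies in the algebraic closure $k_0$ of $K(c)$ in $k$.

Let $W\subset E^{2n}$ be the graph of $H(P)/g_1(P)$. It is defined over $\Frac R$. Thus the reduction $\overline W\subset k^{2n}$ of $W\cap\cO^{2n}$ is an $n$-dimensional subspace defined over $k_0$. Suppose that some $\delta_j(P)>1$. Then there is $w\in\cO^n$ with nonzero reduction $\bar w$ and with $H(P)w\equiv taw\pmod{\pi t}$. This gives $(\bar w,a\bar w/c_1)\in\overline W$. But the entries of $a/c_1$ are algebraically independent over $k_0$, so the graph of $a/c_1$ is transversal to every $n$-dimensional subspace defined over $k_0$. This is a contradiction.

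In particular $\det\Phi(P)\ne0$. So all points of the generic fibre are simple, and there are $\mu$ of them.
\end{proof}

Put $B=B_0\otimes_{k[[t]]}\cO$. Evaluation identifies $B$ with a subring of $\cO^Z$ that is a lattice in $E^Z$. We have $B/\pi B=A$, and $\Phi$ reduces to $H$. Denote by $e_P$ the standard basis vectors of $E^Z$.

\begin{definition}\label{def-h}
The \emph{mean Hessian order} of $f$ is
\[
h=h(f)=\frac1\mu\dim_k k[[t,x]]/(G,\det\Phi)=\frac1\mu\sum_{P\in Z}h_P .
\]
\end{definition}

The two expressions agree because the dimension on the left is the valuation of the norm of $\det\Phi$ from $B_0$ to $k[[t]]$. By Lemma \ref{smoothing}, $0<h\le n$.

The next lemma is the classical fact that the Jacobian lies in the conductor (compare the Lipman--Sathaye theorem \cite[Chapter 12]{HS}).

\begin{lemma}\label{conductor}
If $b\in E^Z$ satisfies $v(b(P))\ge h_P$ for all $P$, then $b\in B$. If all these inequalities are strict, then $b\in\pi B$.
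\end{lemma}

\begin{proof}
Write $G=M\cdot(x-P)$ with a matrix $M$ over $\cO[[x]]$, so that $M(P)=\Phi(P)$. By Cramer's rule, $(x_j-P_j)\det M\in(G)$ for all $j$. Hence $\det M$ vanishes at the other points of $Z$, and $\det\Phi(P)\,e_P\in B$. Both assertions follow.
\end{proof}

For a matrix $\Psi$ over $\cO$ and $r\ge0$, let $\rk_r\Psi$ be the number of its exponents that are at most $r$. The Smith normal form gives a decomposition
\begin{equation}\label{split}
\Psi=\Psi'+\Psi'',\qquad \rank_E\Psi'=\rk_r\Psi,\qquad v(\Psi''_{ij})>r\ \text{ for all }i,j.
\end{equation}
Let $S_s(P)$ be the sum of $s$ independent random variables, each drawn uniformly from the list $\delta_1(P),\dots,\delta_n(P)$. The exponents of $\Phi(P)^{\otimes s}$ are the $n^s$ sums $\delta_{j_1}(P)+\dots+\delta_{j_s}(P)$. Therefore
\begin{equation}\label{probability}
\rk_r\Phi(P)^{\otimes s}=n^s\Pr\big(S_s(P)\le r\big).
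\end{equation}

\subsection{Norms}
Let $V$ be a finite-dimensional vector space over a complete discretely valued field. We write non-archimedean norms additively, as functions $\nu:V\to\mathbb R\cup\{\infty\}$. A basis $(b_i)$ is \emph{orthogonal} for $\nu$ if $\nu(\sum a_ib_i)=\min_i(v(a_i)+\nu(b_i))$. A lattice $\Lambda$ defines a norm $\nu_\Lambda$, for which every basis of $\Lambda$ is orthogonal with all values $0$. We use the following standard facts; see \cite[\S\S1--3]{BE} and \cite[Chapter 11]{AB}.

\begin{proposition}\label{norms}
(i) Any two norms $\nu,\nu'$ have a common orthogonal basis $(b_i)$. The numbers $\nu'(b_i)-\nu(b_i)$, called their relative exponents, do not depend on this basis up to order. They are preserved by finite extension of the field.

(ii) Suppose $(b_i)$ is orthogonal for $\nu$ and $(b_i')$ for $\nu'$, and let $M$ be the matrix expressing $(b_i')$ in terms of $(b_i)$. Then the sum of the relative exponents is $\sum\nu'(b_i')-\sum\nu(b_i)-v(\det M)$.

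(iii) Let $d(\nu,\nu')^2$ be the sum of the squares of the relative exponents. With the metric $d$, the set of norms on $V$ is a complete $\mathrm{CAT}(0)$ space, the extended Bruhat--Tits building of $GL(V)$.
\end{proposition}

If $Y$ is a nonempty complete convex subset of a $\mathrm{CAT}(0)$ space, every point $\nu$ has a unique nearest point $\nu^*\in Y$, and
\begin{equation}\label{pyth}
d(\nu,\nu')^2\ge d(\nu,\nu^*)^2+d(\nu^*,\nu')^2\qquad\text{for all }\nu'\in Y.
\end{equation}
This follows from \cite[Proposition II.2.4]{BH} and the law of cosines.

\section{The quotient of Tjurina number by Yau number}\label{sec-A}

The characteristic is arbitrary in this section.

\begin{lemma}\label{rank1}
For every matrix $\Psi$ over $B$, we have $\rank\Psi_A\le\sum_{P\in Z}\rk_{h_P}\Psi(P)$.
\end{lemma}

\begin{proof}
Apply \eqref{split} at each $P$ with $r=h_P$. This gives $\Psi=\Psi'+\Psi''$ over $\cO^Z$. By Lemma \ref{conductor}, $\Psi''$ has entries in $\pi B$. So $\Psi'$ has entries in $B$, and $\Psi'_A=\Psi_A$. As a map of free $\cO$-modules, $\Psi'$ has rank $\sum_P\rk_{h_P}\Psi(P)$. Reduction modulo $\pi$ cannot increase the rank.
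\end{proof}

\begin{lemma}\label{count}
For every integer $m\ge1$, the set $Z_m=\{P\in Z\mid h_P<m\}$ has at most $m\tau$ elements.
\end{lemma}

\begin{proof}
The image $B_m$ of $B$ in $\cO^{Z_m}$ is free of rank $\#Z_m$. At $P\in Z_m$ we have $v(f(P)^m)\ge m>h_P$. So the image of $f^m$ lies in $\pi B_m$, by Lemma \ref{conductor}. Thus $B_m/\pi B_m$ is a quotient of $A/f^mA$, and Lemma \ref{subadd} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $s=5n$. Since $T$ is a quotient of $A$, Lemmas \ref{subadd} and \ref{rank1} and formula \eqref{probability} give
\[
n^s(\tau-5\lambda)\le\rank(H^{\otimes s})_T\le\rank(H^{\otimes s})_A\le n^s\sum_{P\in Z}\Pr\big(S_s(P)\le h_P\big).
\]

We estimate each term by Chernoff's method. Put $\delta=\max_j\delta_j(P)$ and $w=h_P/\delta$. Then $w\ge\max\{1,h_P\}$, because $0<\delta\le1$. The variable $S_s(P)/\delta$ is a sum of independent variables with values in $[0,1]$, and its mean is $5w$. Since $5^{-x}\le1-\frac45x$ on $[0,1]$, Markov's inequality gives
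\[
\Pr\big(S_s(P)\le h_P\big)\le5^w\,\mathbb E\big(5^{-S_s(P)/\delta}\big)\le(5e^{-4})^w\le10^{-\max\{1,\lfloor h_P\rfloor\}} .
\]
The last number is the sum of $9\cdot10^{-m}$ over all $m\ge2$ with $P\in Z_m$. By Lemma \ref{count},
\[
\tau-5\lambda\le\sum_{m\ge2}9\cdot10^{-m}\,\#Z_m\le\tau\sum_{m\ge2}9m\,10^{-m}=\frac{19}{90}\,\tau .
\]
Hence $\tau\le\frac{450}{71}\lambda<7\lambda$.
\end{proof}

\section{Milnor, Tjurina and Yau numbers in positive characteristic}\label{sec-p}

In this section $\operatorname{char}K=p>0$.

\subsection{The variance inequality}
Define a norm on $E^Z$ by
\[
\nu_0(b)=\min_{P\in Z}\Big(v(b(P))-\frac{h_P}2\Big).
\]
By Proposition \ref{norms}(i), $B$ has an $\cO$-basis $b_1,\dots,b_\mu$ that is orthogonal for $\nu_0$. Put $\alpha_i=\nu_0(b_i)$. Lemma \ref{conductor} only gives $|\alpha_i|\le\frac12\max_Ph_P$. We show that most $\alpha_i$ are $O(\sqrt h)$.

\begin{theorem}\label{variance}
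We have
\[
\sum_{i=1}^\mu\alpha_i^2\le\frac1{12}\sum_{P\in Z}\sum_{j=1}^n\big(4\delta_j(P)-\delta_j(P)^2\big)\le\frac{\mu h}3 .
\]
\end{theorem}

\begin{proof}
Fix a real number $\rho>2$, and let $q$ be a power of $p$. The uniform distribution on $\{0,\frac1q,\dots,\frac{q-1}q\}$ has mean $m_q=\frac{q-1}{2q}$ and variance $\sigma_q^2=\frac{1-q^{-2}}{12}$. All multi-indices $\beta$ below range over $\{0,\dots,q-1\}^n$.

\medskip\noindent\textbf{I. The Frobenius cover.}
Put $\cO'=\cO^{1/q}$, $E'=\Frac\cO'$ and $B'=B\otimes_\cO\cO'$. Let $u_i=x_i^{1/q}$. For $\varphi\in\cO[[x]]$, write $\tilde\varphi\in\cO'[[u]]$ for its $q$-th root. Put $y_i=\tilde G_i$ and
\[
C=\cO'[[u]]/(y_1^q,\dots,y_n^q)=B'\otimes_{\cO'}F,\qquad\text{where } F=\bigoplus_\beta\cO'u^\beta .
\]
Then $C\otimes E'=\prod_{P\in Z}C_P$, where
\[
C_P=E'[u]/\big((u_1-P_1^{1/q})^q,\dots,(u_n-P_n^{1/q})^q\big)=F\otimes E' .
\]

Fix $P$. The Jacobian matrix of $y$ at $P^{1/q}$ is obtained from $\Phi(P)$ by taking $q$-th roots of the entries. So its exponents are $\delta_j(P)/q$. Hence there are $U_1,U_2\in GL_n(\cO')$ such that $z=U_1(u-P^{1/q})$ and $y'=U_2y$ satisfy
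\begin{equation}\label{taylor}
y_j'=d_jz_j+(\text{terms of order}\ge2\text{ in }\cO'[[z]]),\qquad v(d_j)=\delta_j(P)/q .
\end{equation}
We have $C_P=E'[z]/(z_1^q,\dots,z_n^q)$, and the $z^\beta$ form an $\cO'$-basis of $F$. Let $\nu_P$ be the norm on $C_P$ for which this basis is orthogonal and
\[
\nu_P(z^\beta)=\sum_j(\rho-\delta_j(P))\frac{\beta_j}q .
\]
It satisfies $\nu_P(\varphi\psi)\ge\nu_P(\varphi)+\nu_P(\psi)$, and it is nonnegative on the image of $C$.

In \eqref{taylor} the linear term has value $\rho/q$. By Lemma \ref{smoothing}, the remaining terms have value at least $2(\rho-1)/q>\rho/q$. It follows that the $(y')^\beta$ form an orthogonal basis of $C_P$, with values $\rho|\beta|/q$. In $\cO'[y]/(y_1^q,\dots,y_n^q)$, the $\cO'$-span of the monomials of a given degree is invariant under $GL_n(\cO')$. So the $y^\beta$ also form an orthogonal basis, with the same values.

Let $\nu=\min_P\nu_P$ on $C\otimes E'$. We have found two orthogonal bases for $\nu$, namely $(z^\beta e_P)$ and $(y^\beta e_P)$. Put $\gamma=n\rho\,m_q$.

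\medskip\noindent\textbf{II. The distance from $\nu-\gamma$ to $\nu_C$.}
Lift the $b_i$ to $\cO[[x]]$. The $\tilde b_i$ form a basis of $C/(y)$. So the $\mu q^n$ elements $y^\beta\tilde b_i$ generate $C$, and therefore form an $\cO'$-basis. Let $\nu'$ be the norm for which they are orthogonal with $\nu'(y^\beta\tilde b_i)=\rho|\beta|/q$. Then
\[
d(\nu'-\gamma,\nu_C)^2=q^n\mu\,n\rho^2\sigma_q^2 .
\]

We claim that $\nu'$ is close to $\nu$. Since $\nu(y^\beta\tilde b_i)\ge\rho|\beta|/q$, we have $\nu'\le\nu$. Lemma \ref{conductor} gives $t^nF^Z\subset C$, and so
\[
\nu'\ge\nu_C\ge\nu_{F^Z}-n\ge\nu-n\rho-n .
\]
Thus the relative exponents of $\nu'$ and $\nu$ lie in $[0,n(\rho+1)]$. When the multi-indices are ordered by degree, the matrix expressing $(y^\beta\tilde b_i)$ in terms of $(y^\beta e_P)$ is block triangular. It has $q^n$ diagonal blocks, each equal to $(b_i(P)^{1/q})$. By Proposition \ref{norms}(ii), the relative exponents have sum $q^{n-1}v(\det(b_i(P)))$. Hence $d(\nu,\nu')^2=O(q^{n-1})$. The triangle inequality now gives, as $q\to\infty$,
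\begin{equation}\label{hyp}
q^{-n}\,d(\nu-\gamma,\nu_C)^2=\frac{\mu n\rho^2}{12}+o(1).
\end{equation}

\medskip\noindent\textbf{III. Projection.}
A norm $\omega$ on $(E')^Z$ defines a norm $\omega_F$ on $(E')^Z\otimes F$ by
\[
\omega_F\Big(\sum_\beta w_\beta\otimes u^\beta\Big)=\min_\beta\omega(w_\beta).
\]
Any other $\cO'$-basis of $F$ gives the same norm. The map $\omega\mapsto\omega_F$ multiplies distances by $q^{n/2}$. So its image $Y$ is complete and convex. It contains $\nu_C=(\nu_{B'})_F$.

Let $\omega_F$ be the point of $Y$ nearest to $\nu-\gamma$. The torus $(k^\times)^Z$ acts by isometries, preserves $Y$ and fixes $\nu-\gamma$. By uniqueness it fixes $\omega$. Each coordinate projection is a $k$-linear combination of elements of the torus, so $(e_P)$ is orthogonal for $\omega$.

For any norm $\omega$ with this last property, $(z^\beta e_P)$ is orthogonal for both $\omega_F$ and $\nu$, and
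\[
d(\nu-\gamma,\omega_F)^2=\sum_{P}\sum_\beta\big(\nu_P(z^\beta)-\gamma-\omega(e_P)\big)^2 .
\]
The sum is least when $\omega(e_P)$ is the mean of $\nu_P(z^\beta)-\gamma$ over $\beta$. Thus the nearest point satisfies
\begin{equation}\label{leg}
\omega(e_P)=-m_qh_P,\qquad q^{-n}\,d(\nu-\gamma,\omega_F)^2=\sigma_q^2\sum_P\sum_j(\rho-\delta_j(P))^2 .
\end{equation}

\medskip\noindent\textbf{IV. Conclusion.}
Apply \eqref{pyth} to $\nu-\gamma$ and the point $\nu_C\in Y$. By \eqref{hyp} and \eqref{leg},
\[
d(\omega,\nu_{B'})^2\le\frac1{12}\sum_P\sum_j\big(\rho^2-(\rho-\delta_j(P))^2\big)+o(1).
\]
As $q\to\infty$ we have $m_q\to\frac12$. So the distance from $\omega$ to the extension of $\nu_0$ to $(E')^Z$ tends to zero. By Proposition \ref{norms}(i), the left side tends to $d(\nu_0,\nu_B)^2=\sum\alpha_i^2$. Finally, let $\rho\to2$.
\end{proof}

\begin{corollary}\label{rank2}
Let $\Psi$ be a matrix over $B$ with at most $N$ rows and at most $N$ columns. For every $r>0$,
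\[
\rank\Psi_A\le\frac{N\mu h}{3r^2}+\sum_{P\in Z}\rk_{2r}\Psi(P).
\]
\end{corollary}

\begin{proof}
Regard $\Psi$ as a matrix over $\cO$, using the basis $(b_i)$ in each copy of $B$. Delete the columns with $\alpha_i<-r$ and the rows with $\alpha_i>r$. By Theorem \ref{variance}, at most $\mu h/(3r^2)$ indices have $|\alpha_i|>r$. So at most $N\mu h/(3r^2)$ rows and columns are deleted in all.

Apply \eqref{split} at each $P$ with threshold $2r$, and write $\Psi=\Psi'+\Psi''$ over $\cO^Z$. Let $\psi$ be an entry of $\Psi''$. If $\alpha_i\ge-r$, then $\nu_0(\psi b_i)>r$. By orthogonality, the coefficient of $b_j$ in $\psi b_i$ has positive valuation whenever $\alpha_j\le r$. Thus the remaining submatrix of $\Psi''$ has entries in $\pi\cO$. The remaining submatrix of $\Psi'$ is then integral and has the same reduction as that of $\Psi$. Its rank is at most $\sum_P\rk_{2r}\Psi(P)$.
\end{proof}

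\subsection{The inequalities}

\begin{proof}[Proof of Theorem \ref{thmC} in characteristic $p$]
Take $r=\sqrt h$ and $m=\lfloor2r\rfloor+1$. Then $v(f(P)^m)>2r$ for all $P$. By Corollary \ref{rank2} with $N=1$, multiplication by $f^m$ on $A$ has rank at most $\mu/3$. Lemma \ref{subadd} gives
\[
\tfrac23\mu\le m\tau\le(2\sqrt h+1)\tau ,
\]
which is \eqref{eqC}.

Now assume $h\ge1$. For $0<\theta\le n$, let $\eta(\theta)$ be the proportion of points $P\in Z$ with $h_P\ge\theta$. We claim that
\begin{equation}\label{tail}
\eta(\theta)^2\,\theta\le135\,h\lambda/\mu .
\end{equation}
We may suppose that $\eta=\eta(\theta)>0$. Put
\[
r=2\sqrt{h/\eta},\qquad m=\lfloor2r\rfloor+1,\qquad s=\lceil4rn/\theta\rceil .
\]
Since $r\ge2$ and $\theta\le n$, we have $m\le\frac52r$ and $s\le\frac92rn/\theta$.

Consider the $n^s\times2n^s$ matrix $\Psi=(\,f^mI\mid\Phi^{\otimes s}\,)$ over $B$. The cokernel of $\Psi_A$ is that of $(H^{\otimes s})_{A/f^mA}$. Since $v(f(P)^m)>2r$, we have $\rk_{2r}\Psi(P)=\rk_{2r}\Phi(P)^{\otimes s}$. Lemma \ref{subadd}, Corollary \ref{rank2} and \eqref{probability} give
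\begin{equation}\label{key}
\frac{ms}n\,\lambda\ \ge\ n^{-s}\dim_k\coker\Psi_A\ \ge\ \sum_{P\in Z}\Pr\big(S_s(P)>2r\big)-\frac{2\mu h}{3r^2}.
\end{equation}

If $h_P\ge\theta$, then $S_s(P)$ has mean $M=sh_P/n\ge4r$. Its variance is at most $M$, because its summands lie in $[0,1]$. Chebyshev's inequality gives
\[
\Pr\big(S_s(P)\le2r\big)\le4/M\le1/r\le1/2 .
\]
So the right side of \eqref{key} is at least $\eta\mu/2-\eta\mu/6=\eta\mu/3$. The left side is at most $45r^2\lambda/(4\theta)=45h\lambda/(\eta\theta)$. This proves \eqref{tail}.

Since $0<h_P\le n$ for all $P$, integration gives
\[
h=\int_0^n\eta(\theta)\,d\theta\le\int_0^n\sqrt{\frac{135\,h\lambda}{\mu\,\theta}}\,d\theta=2\sqrt{\frac{135\,nh\lambda}\mu}.
\]
Hence $h\mu\le540\,n\lambda$, which is \eqref{eqD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
This deduction from Theorems \ref{thmA} and \ref{thmC} does not use the characteristic. If $h\ge1$, then \eqref{eqC} gives $\mu/\tau\le\frac92\sqrt h$. Together with \eqref{eqD}, this yields
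\[
\Big(\frac\mu\tau\Big)^2\,\frac\mu\lambda\le\frac{81h}4\cdot\frac{540\,n}h=10935\,n .
\]
If $h<1$, then $\mu\le\frac92\tau$, and Theorem \ref{thmA} gives $\mu^3\le(\frac92)^3\tau^3<638\,\tau^2\lambda$. This proves \eqref{cubic}. Using Theorem \ref{thmA} once more, we get $\mu^3<539000\,n\lambda^3<82^3n\lambda^3$.
\end{proof}

\section{Milnor, Tjurina and Yau numbers in characteristic zero}\label{sec-0}

It remains to prove Theorem \ref{thmC} when $\operatorname{char}K=0$. By Section \ref{sec-p}, the following proposition suffices.

\begin{proposition}
Let $\operatorname{char}K=0$. There is a normalized isolated singularity $\bar f$ in $n$ variables over a finite field with the same $\mu$, $\tau$, $\lambda$ and $h$ as $f$.
\end{proposition}

\begin{proof}
Since $f$ is integral over $j(f)$, we have $tj(f)^l=j(f)\,tj(f)^{l-1}$ for some $l\ge1$. Consider the six modules of finite length
\[
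\frac R{j(f)},\quad T_f,\quad \coker(H:T_f^n\to T_f^n),\quad \frac{k[[t,x]]}{(G,\det\Phi)},\quad \frac R{tj(f)^l},\quad \frac R{j(f)\,tj(f)^{l-1}} .
\]
Let $M$ be one of them, and let $\mathfrak n$ be the maximal ideal of the corresponding power series ring. For a large integer $N$, both $M/\mathfrak n^NM$ and $M/\mathfrak n^{N+1}M$ have the same dimension as $M$. Each of these two spaces is the cokernel of a finite matrix. Its entries are integer polynomials in $c$, $a$ and the coefficients of a fixed jet of $f$.

Let $D\subset K$ be the subring generated by the coefficients of this jet. In each of the twelve matrices choose a nonzero minor of maximal size, and choose a nonzero coefficient of that minor as a polynomial in $c,a$. Since $D$ is a finitely generated domain over $\mathbb Z$, some maximal ideal avoids all the chosen elements, and its residue field is finite. Let $\bar f$ be the reduction of the jet modulo this ideal.

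The twelve ranks are unchanged. By Nakayama's lemma, the six modules attached to $\bar f$ have the same lengths as those attached to $f$. The last two lengths are equal, so $\bar f$ is normalized. The first four are then $\mu$, $\tau$, $\lambda$ and $\mu h$ for both $f$ and $\bar f$.
\end{proof}

This completes the proofs of Theorems \ref{thmB} and \ref{thmC}. The singularities used in \cite{MZ} to approach the supremum of $\mu/\tau$ have smooth projective tangent cone. For all such singularities, $\mu/\lambda$ is bounded independently of the dimension.

\begin{corollary}
Let $\operatorname{char}K=0$ and $n\ge2$. If $f$ has multiplicity $d\ge3$ and its projective tangent cone is smooth, then $\mu\le1080\,\lambda$.
\end{corollary}

\begin{proof}
The integral closure of $j(f)$ is $\fm^{d-1}$. So all coordinates of every $P\in Z$ have valuation at least $1/(d-1)$. The entries of $\Phi(P)=H(P)-ta$ then have valuation at least $(d-2)/(d-1)\ge\frac12$. Thus $h\ge n/2\ge1$, and \eqref{eqD} applies.
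\end{proof}

\section{Sharpness and the singularities $\frac13\sum x_i^3+\frac14(\sum x_i)^4$}\label{sec-ex}

Let $\operatorname{char}K=0$. For $f=x_1^{l+1}+x_2^2+\dots+x_n^2$ we have $\tau=l$ and $\lambda=l-1$. So Theorem \ref{thmA} can be improved only in its constant. The same is true of \eqref{cubic}, even among singularities for which $\mu/\tau$ has the maximal order $\sqrt n$.

\begin{theorem}
For every $n\ge2$ there is an isolated singularity in $n$ variables with
\[
\frac\mu\tau\ge\frac{\sqrt{\lfloor n/2\rfloor}}4\qquad\text{and}\qquad\lambda\le32\,\mu .
\]
It satisfies $n\tau^2\lambda\le1536\,\mu^3$.
\end{theorem}

\begin{proof}
Put $m=\lfloor n/2\rfloor$, $L=x_1+\dots+x_m$ and
\[
\varphi=\tfrac13(x_1^3+\dots+x_m^3)+\tfrac14L^4 .
\]
Let $M$ be the Milnor algebra of $\varphi$ at the origin. It is defined by the relations $x_i^2=-L^3$. Their initial forms are a regular sequence, so the associated graded ring of $M$ is $M_0=K[x]/(x_1^2,\dots,x_m^2)$, and $\dim M=2^m$.

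By the hard Lefschetz theorem for $(\mathbb P^1)^m$ \cite{Stan}, we have $\dim M_0/LM_0=b$, where $b=\binom m{\lfloor m/2\rfloor}\le2^m/\sqrt m$. Hence $\dim M/L^jM\le jb$ for all $j\ge1$. The identity $\sum x_i\partial_i\varphi=3\varphi+\frac14L^4$ gives $\varphi=-L^4/12$ in $M$. Thus $\dim M/\varphi M\le4b$.

The Hessian matrix $H_\varphi$ of $\varphi$ acts on $M^m$ by $(H_\varphi\xi)_i=2x_i\xi_i+3L^2\sum_j\xi_j$. The vectors with $\sum_j\xi_j=0$ form a subspace of codimension at most $2^m$ in $\ker H_\varphi$. Such a vector has $x_i\xi_i=0$, and therefore $L^3\xi_i=0$, for every $i$. The annihilator of $L^3$ has dimension $\dim M/L^3M\le3b$. So $\Omega=\coker(H_\varphi:M^m\to M^m)$ satisfies
\[
\dim\Omega=\dim\ker H_\varphi\le3mb+2^m .
\]

Let $f=\varphi(x)+\varphi(x')$ in $2m$ variables. If $n$ is odd, add the square of a new variable, which changes none of the three invariants. Then $\mu=4^m$. For a finite $M$-module $N$, a composition series of $N$ shows that
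\[
\dim\,(N\otimes_KM)/f(N\otimes_KM)\le\dim N\cdot\dim M/\varphi M\le4b\dim N .
\]
Taking $N=M$ gives $\tau\le4b\,2^m\le4\mu/\sqrt m$. The Hessian of $\varphi(x)+\varphi(x')$ has two diagonal blocks $H_\varphi$. So taking $N=\Omega$ and using \eqref{lambda} gives
\[
\lambda\le8b\,(3mb+2^m)\le32\,\mu .
\]
Since $n\le3m$, we obtain $n\tau^2\lambda\le3\cdot16\cdot32\,\mu^3=1536\,\mu^3$.
\end{proof}

Since $h\le n$, the same examples show that the exponent $\frac12$ in \eqref{eqC} cannot be lowered.

\end{document}
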